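\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
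\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\degg}{\nabla_G\text{-}\mathrm{deg}}
\newcommand{\degh}{\nabla_H\text{-}\mathrm{deg}}

\begin{document}

\title[Index of a critical orbit via the orbit space]{Index of a critical orbit and global bifurcation via the orbit space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the results of Go\l\k{e}biewska and Stefaniak on the index of a critical orbit. Critical orbits are counted by the ordinary fixed point index of a gradient step on the orbit space. A tube and its slice have the same orbit space, which yields the relation between the degree near an orbit and the degree on the normal space. The same index gives global bifurcation and unbounded continua for non-cooperative Neumann systems, without any equivariant degree.
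\end{abstract}

\maketitle

\section{Introduction}

Our goal is to simplify the proofs of the main results of Go\l\k{e}biewska and Stefaniak \cite{GS}. If a function $\phi$ is invariant under a compact Lie group $G$, its critical points come in orbits. The index of an isolated critical orbit $G(v_0)$ is G\k{e}ba's equivariant gradient degree \cite{Geba} on a tube around it. The central theorem of \cite{GS}, Theorem 3.11, computes this index from the restriction of $\phi$ to the space normal to the orbit.

The proof in \cite{GS} replaces the restriction by a special Morse function, extends it to the tube, and compares the critical orbits, isotropy groups and Hessians of the two functions. The version for degenerate orbits in \cite{GKS} adds a Morse approximation and then invokes that proof. For non-degenerate orbits there is another route \cite{GRS}. It combines the computation of the equivariant Conley index of an orbit \cite{PRS} with the theorem that the degree is the equivariant Euler characteristic of the Conley index. The formula is also stated, as the slice principle, in \cite{BGK}.

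We rely on one observation. The map $v\mapsto v-t\nabla\phi(v)$ acts on the orbit space, and for small $t>0$ it moves a non-critical orbit, because it lowers $\phi$. The classical fixed point index therefore counts critical orbits. Since a tube and its slice have the same orbit space, the formula follows, for degenerate orbits as well (Theorem \ref{thm:formula}).

Our second goal concerns the system
\begin{equation}\label{eq:system}
A\Delta u=\nabla_uF(u,\lambda)\ \text{ in }\cU,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\cU,
\end{equation}
where $A=\diag(\pm1,\dots,\pm1)$, the domain is $SO(N)$-invariant and the potential is $\Gamma$-invariant. Global bifurcation from an orbit and the existence of unbounded continua are Theorems 4.9, 4.10 and 4.17 of \cite{GS}. Their proofs use the degree for strongly indefinite functionals \cite{GR}, admissible pairs, products and inverses in the Euler ring, a lemma recovering a representation from its degree, and restriction to $SO(2)$. The recent paper \cite{Ste} on cooperative systems passes to maximal tori and computes in their Euler rings. We need neither an equivariant degree nor the Euler ring here. The index on the orbit space is an explicit integer, and Theorems \ref{thm:glob} and \ref{thm:unbounded} follow from a single identity between such integers.

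Several ingredients are borrowed. Counting fixed orbits by indices on orbit spaces is the idea behind Dzedzej's fixed orbit index \cite{Dz}, and we claim no priority for Proposition \ref{prop:degree}. The integers in \eqref{eq:circle} are sums of coordinates of the $S^1$-degree, which goes back to Dancer \cite{Dancer} and Rybicki \cite{Ryb}. The separation argument in Lemma \ref{lem:sum} is that of Rabinowitz \cite{Rab}, the Galerkin step is as in \cite{GR}, and the final sign argument comes from \cite{GS}.

We alter one statement. The infinite dimensional comparison \cite[Theorem 3.16]{GS} requires a normalisation which its proof uses tacitly. This holds when the two orbits coincide, the only case applied in \cite{GS}, but it cannot be omitted in general; see Theorem \ref{thm:infinite} and Remark \ref{rem:norm}.

\section{Preliminaries}

Below $G$ is a compact Lie group and $\bV$ is a finite dimensional orthogonal representation of $G$.

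\subsection{Orbit spaces and slices}
By a \emph{family} we mean a set $\cF$ of closed subgroups of $G$ which is stable under conjugation and under passing to larger subgroups. For a $G$-space $X$ put $X^{\cF}=\{x\in X\colon G_x\in\cF\}$. Equivariant maps preserve these sets, since they can only enlarge isotropy groups. For a closed subgroup $H$, the members of $\cF$ contained in $H$ form a family in $H$, also denoted by $\cF$.

If $X$ is a smooth $G$-manifold, then $X/G$ has a triangulation with constant orbit type on each open simplex \cite{Illman}. The set $X^{\cF}$ is closed, so $X^{\cF}/G$ is a subpolyhedron. In particular it is a Euclidean neighbourhood retract (ENR).

Let $\bW\subset\bV$ be an $H$-invariant subspace. An open $H$-invariant set $S\subset\bW$ is a \emph{slice} if $[g,w]\mapsto gw$ maps $G\times_HS$ homeomorphically onto an open set $GS\subset\bV$. Then
\begin{equation}\label{eq:slice}
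GS/G=S/H\qquad\text{and}\qquad G_w=H_w\ \text{ for }w\in S.
\end{equation}
By the slice theorem \cite{Bredon}, small balls around $v_0$ in $\bW=(T_{v_0}G(v_0))^\perp$ are slices for $H=G_{v_0}$, and for them the above map is a diffeomorphism. On such a ball an invariant function and its restriction to $\bW$ have the same critical points.

\subsection{The fixed point index}
Let $X$ be an ENR, let $O\subset X$ be open, and let $f\colon O\to X$ have a compact fixed point set. The integer $\ind(f,O)$ has the following properties \cite[VII.5--6]{Dold}.
\begin{enumerate}
\item[(i1)] It is additive, and depends only on $f$ and $X$ near the fixed point set.
\item[(i2)] If $\cO\subset X\times[a,b]$ is open, $f\colon\cO\to X$ is continuous and $\{(x,\lambda)\colon f(x,\lambda)=x\}$ is compact, then the index of $f(\cdot,\lambda)$ on the section $\cO_\lambda$ is constant.
\item[(i3)] If $f(O)$ lies in an ENR $Y\subset X$, it equals the index of $f\colon O\cap Y\to Y$.
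\item[(i4)] If $O=X$ is compact, it equals the Lefschetz number of $f$.
\end{enumerate}

\section{Degree of a critical orbit}

\subsection{The index on the orbit space}\label{sub:index}
Let $\phi\in C^1(\bV,\bR)$ be invariant and let $d$ be a continuous vector field with $\langle d,\nabla\phi\rangle>0$ on a compact set $Z$. By the mean value theorem $\phi(v-td(v))<\phi(v)$ for all $v\in Z$ and all small $t>0$. Hence
\begin{equation}\label{eq:descent}
v-td(v)\notin G(v)\qquad\text{for }v\in Z\text{ and small }t>0.
\end{equation}
This holds uniformly if $\nabla\phi$ and $d$ depend continuously on a parameter and $Z$ is a compact set of pairs (point, parameter).

Let $\Omega\subset\bV$ be open, bounded and invariant. We call $\phi$ \emph{admissible} if $\nabla\phi\ne0$ on $\partial\Omega$.

\begin{Definition}
For admissible $\phi$ and small $t>0$, let $i^G_{\cF}(\phi,\Omega)$ be the fixed point index of the map $\Omega^{\cF}/G\to\bV^{\cF}/G$ induced by $v\mapsto v-t\nabla\phi(v)$. If $\cF$ consists of all closed subgroups, we write $i^G(\phi,\Omega)$.
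\end{Definition}

By \eqref{eq:descent} this map has no fixed points on the boundary, so the index is defined, and by (i2) it does not depend on $t$. In the same way \eqref{eq:descent}, (i1) and (i2) give the usual properties. The index is additive over disjoint open invariant subsets containing all critical points. If $\cO\subset\bV\times[a,b]$ is open, bounded and invariant, and $\nabla\phi_\lambda(v)$ is continuous in $(v,\lambda)$ and non-zero on $\partial\cO$, then $i^G_{\cF}(\phi_\lambda,\cO_\lambda)$ is constant.

\begin{Lemma}\label{lem:slice}
Let $S\subset\bW$ be a slice and let $U$ be an open bounded $H$-invariant set with $cl(U)\subset S$. If $\psi=\phi_{|\bW}$ is admissible on $U$, then $\phi$ is admissible on $GU$ and
\[
i^G_{\cF}(\phi,GU)=i^H_{\cF}(\psi,U).
\]
\end{Lemma}

\begin{proof}
On $\bW$ the vector $\nabla\psi$ is the orthogonal projection of $\nabla\phi$ onto $\bW$. So $\nabla\phi\neq0$ on $\partial(GU)=G\,\partial U$, and the $H$-equivariant fields $d_s=(1-s)\nabla\phi+s\nabla\psi$, $s\in[0,1]$, satisfy $\langle d_s,\nabla\phi\rangle\ge|\nabla\psi|^2>0$ on $\partial U$. By \eqref{eq:slice} the maps $w\mapsto w-td_s(w)$ induce a homotopy
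\[
(GU)^{\cF}/G=U^{\cF}/H\longrightarrow\bV^{\cF}/G,
\]
and by \eqref{eq:descent} it has no fixed points on the boundary. For $s=0$ its index is the left-hand side. For $s=1$ and small $t$ it takes values in the open subset $S^{\cF}/H$, and its index is the right-hand side.
\end{proof}

For $\phi$ of class $C^2$, a critical orbit $G(v_0)$ is \emph{non-degenerate} if $\ker\nabla^2\phi(v_0)=T_{v_0}G(v_0)$. Its \emph{negative space} is the sum of the eigenspaces of $\nabla^2\phi(v_0)$ with negative eigenvalues.

\begin{Lemma}\label{lem:local}
Let $G(v_0)$ be non-degenerate, with isotropy group $H$ and negative space $\bE$, and let $\Omega$ be a small tube around it. If $H\notin\cF$, then $i^G_{\cF}(\phi,\Omega)=0$. If $H\in\cF$, then
\[
i^G_{\cF}(\phi,\Omega)=1-\chi(Y),\qquad Y=S(\bE)^{\cF}/H,
\]
where $S(\bE)$ is the unit sphere and $\chi$ is the ordinary Euler characteristic.
\end{Lemma}

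\begin{proof}
If $H\notin\cF$, then $\Omega^{\cF}=\emptyset$. Let $H\in\cF$. By Lemma \ref{lem:slice} and a translation we may assume that $G=H$, $v_0=0$ and $\nabla^2\phi(0)$ is invertible. On a small ball the linear homotopy from $\phi$ to $\frac12(|y|^2-|x|^2)$, where $(x,y)\in\bE\oplus\bE^\perp$, is admissible, as all its Hessians at $0$ are invertible. The maps $(x,y)\mapsto(ax,by)$ with $a>1>b\ge0$ fix no orbit except $0$. We may thus deform $(a,b)=(1+t,1-t)$ to $(2,0)$. By (i3) we are left with $x\mapsto2x$ on $\bE^{\cF}/H$, the cone over $Y$.

The self-map $x\mapsto x/\max(\frac12,|x|)$ of the compact cone $\{|x|\le1\}$ has index $1$ by (i4). It fixes only the vertex and the base $Y$. Near $Y$ it is a retraction onto $Y$, so $Y$ contributes $\chi(Y)$ by (i3) and (i4). The vertex contributes the remaining $1-\chi(Y)$.
\end{proof}

\begin{Example}\label{ex:two}
(1) If $H\in\cF$ acts trivially on $\bE$, then $Y$ is a sphere and the index is $(-1)^{\dim\bE}$.

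(2) Let $H=S^1$ and $\bE=\bR^{l}\oplus\bC^k$, where $H$ acts trivially on $\bR^l$ and with positive weights on $\bC^k$. The weighted projective space $S(\bC^k)/S^1$ is the quotient of $\bC P^{k-1}$ by a finite group of diagonal maps. These are homotopic to the identity, so the quotient has the same rational homology, and its Euler characteristic is $k$. Now $S(\bE)/S^1$ is its $l$-fold suspension, and each suspension changes the sign of $1-\chi$. Therefore
\begin{equation}\label{eq:circle}
i^G(\phi,\Omega)=(-1)^{\dim\bE}(1-k).
\end{equation}
\end{Example}

\subsection{Reduction of the degree to the normal space}
Recall the definition of the degree \cite{Geba,Mayer}. A non-degenerate critical orbit is \emph{special} if its isotropy group acts trivially on its negative space. Every admissible $\phi$ is joined, through admissible invariant functions, to a \emph{special Morse function}, one whose critical orbits in $\Omega$ are all special. The integer $\degg_{(K)}(\nabla\phi,\Omega)$ is the sum of $(-1)^{m^-}$ over the critical orbits of type $(K)_G$ of such a function, $m^-$ being the Morse index. These integers are the coordinates of $\degg(\nabla\phi,\Omega)$ in the Euler ring $U(G)$.

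\begin{Proposition}\label{prop:degree}
For every family $\cF$,
\[
i^G_{\cF}(\phi,\Omega)=\sum_{(K)_G\subset\cF}\degg_{(K)}(\nabla\phi,\Omega).
\]
\end{Proposition}

\begin{proof}
The left-hand side does not change when $\phi$ is replaced by the special Morse function. Now use additivity, Lemma \ref{lem:local} and Example \ref{ex:two}(1).
\end{proof}

\begin{Theorem}\label{thm:formula}
Under the assumptions of Lemma \ref{lem:slice}, for every closed subgroup $K\subset G$,
\begin{equation}\label{eq:formula}
\degg_{(K)}(\nabla\phi,GU)=\sum_{(K')_H\colon(K')_G=(K)_G}\degh_{(K')}(\nabla\psi,U).
\end{equation}
\end{Theorem}

\begin{proof}
Let $\cF$ consist of the closed subgroups containing a conjugate of $K$. A compact Lie group is not isomorphic to a proper closed subgroup of itself, so $\cF'=\cF\setminus(K)_G$ is a family too. By Proposition \ref{prop:degree} the two sides of \eqref{eq:formula} are $i^G_{\cF}(\phi,GU)-i^G_{\cF'}(\phi,GU)$ and $i^H_{\cF}(\psi,U)-i^H_{\cF'}(\psi,U)$. They agree by Lemma \ref{lem:slice}.
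\end{proof}

Take for $U$ a small ball in the space normal to an isolated critical orbit. Let $\tilde\psi$ be any special Morse function for $\psi$, with critical orbits $H(v_0),\dots,H(v_l)$. Then \eqref{eq:formula} reads
\[
\degg_{(K)}(\nabla\phi,GU)=\sum_{j\colon(H_{v_j})_G=(K)_G}(-1)^{m^-(\nabla^2\tilde\psi(v_j))}.
\]
This is \cite[Theorem 3.11]{GS}, without the assumption of non-degeneracy.

The pair $(G,H)$ is \emph{admissible} \cite{PRS} if closed subgroups of $H$ that are conjugate in $G$ are conjugate in $H$. In that case the sum in \eqref{eq:formula} has at most one term, and we obtain \cite[Theorem 3.14 and Corollary 3.15]{GS}.

\begin{Corollary}\label{cor:adm}
If $(G,H)$ is admissible, then $\degg_{(K)}(\nabla\phi,GU)=\degh_{(K)}(\nabla\psi,U)$ for all closed $K\subset H$, and the other coordinates of the $G$-degree vanish. In particular, different $H$-degrees give different $G$-degrees.
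\end{Corollary}

We pass to an orthogonal Hilbert representation $\bH$, with increasing finite dimensional subrepresentations $\bH^n$ whose union is dense. Let $\Phi(u)=\frac12\langle Lu,u\rangle-\eta(u)$ be invariant. Here $\nabla\eta$ is completely continuous, and $L$ is an equivariant self-adjoint Fredholm operator with kernel $\bH^0$ which preserves each $\bH^n$. The degree of \cite{GR} is
\[
\degg(\nabla\Phi,\Omega)=\degg(L,B(\bH^n\ominus\bH^0))^{-1}\star\degg(\nabla(\Phi_{|\bH^n}),\Omega\cap\bH^n),\qquad n\text{ large},
\]
where $B(\cdot)$ is the unit ball and $\star$ is the product of $U(G)$. We call the first factor \emph{normalising}. Slices in $\bH$ are defined as in $\bV$.

\begin{Theorem}\label{thm:infinite}
Let $(G,H)$ be admissible and let $\Phi_1,\Phi_2$ be as above, with the same $L$. For $j=1,2$ let $\bW_j$ be the space normal to a critical orbit of $\Phi_j$ at a point with isotropy group $H$. Let $U_j\subset\bW_j$ be a ball around that point whose closure lies in a slice, and put $\Psi_j=\Phi_{j|\bW_j}$. Suppose that the degrees $\degh(\nabla\Psi_j,U_j)$ are defined by means of the spaces $\bW_j\cap\bH^n$ and have the same normalising factors, as happens when $\bW_1=\bW_2$. If these degrees differ, then so do the degrees $\degg(\nabla\Phi_j,GU_j)$.
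\end{Theorem}

\begin{proof}
A slice in $\bH$ meets $\bH^n$ in a slice, and $GU_j\cap\bH^n=G(U_j\cap\bH^n)$. For large $n$ the $H$-degrees on $U_j\cap\bH^n$ differ. By Corollary \ref{cor:adm} so do the $G$-degrees on $GU_j\cap\bH^n$. Multiplication by the invertible normalising factor keeps them different.
\end{proof}

\begin{Remark}\label{rem:norm}
The hypothesis on normalising factors is not stated in \cite[Theorem 3.16]{GS}, although the proof there uses one factor for both $j$. It is needed. Let $G=S^1$ rotate the first two summands of $\bH=\bC\oplus\bC\oplus\ell^2$, let $L=(Id,-Id,Id)$, and put
\[
\Phi_j(z_1,z_2,y)=(|z_j|^2-1)^2+|z_{3-j}|^2+\tfrac12\|y\|^2.
\]
The two circles of minima are free and non-degenerate, so their $G$-degrees agree. But $L$ has Morse index $2$ on $\bW_1$ and $1$ on $\bW_2$, so the restrictions have degrees $1$ and $-1$.
\end{Remark}

\section{Elliptic systems}

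From Section 3 we shall use only Subsection \ref{sub:index}. Consider \eqref{eq:system} on a bounded $SO(N)$-invariant domain $\cU\subset\bR^N$, under the following assumptions.
\begin{enumerate}
\item[(h1)] $F\in C^2(\bR^p\times\bR,\bR)$ and $|\nabla_u^2F(u,\lambda)|\le C(1+|u|^{s-1})$, locally uniformly in $\lambda$. Here $s\ge1$, and $s<(N+2)/(N-2)$ if $N\ge3$.
\item[(h2)] $\bR^p=\bR^{p_1}\oplus\bR^{p_2}$ is a sum of orthogonal representations of a compact Lie group $\Gamma$, the potential $F$ is $\Gamma$-invariant, and $A=(-Id)\oplus Id$.
\item[(h3)] $\nabla_uF(u_0,\lambda)=0$ and $\nabla^2_uF(u_0,\lambda)=\lambda B$ for all $\lambda$, where $B=B_1\oplus B_2$.
\item[(h4)] $\Gamma_{u_0}=\{e\}$ and $\ker B=T_{u_0}\Gamma(u_0)$.
\end{enumerate}
These are the conditions (a1)--(a8) of \cite{GS}. Non-degeneracy of $\Gamma(u_0)$ is understood for $\lambda\ne0$, since the Hessian vanishes at $\lambda=0$. Connectedness of $\cU$ is implicit in \cite[Remark 4.5]{GS}.

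\subsection{The variational setting}
Let $\Gamma\times SO(N)$ act on $\bH=H^1(\cU,\bR^p)$ by $((\gamma,g)u)(x)=\gamma u(g^{-1}x)$. The weak solutions of \eqref{eq:system} are the critical points of the invariant functionals
\[
\Phi_\lambda(u)=-\frac12\int_{\cU}\sum_{j=1}^pa_j|\nabla u_j|^2\,dx-\int_{\cU}F(u,\lambda)\,dx,\qquad A=\diag(a_1,\dots,a_p).
\]
By (h1) and the Sobolev embeddings, $\nabla^2\Phi_\lambda(u)$ is continuous in $(u,\lambda)$, and $\nabla\Phi_\lambda(u)=-Au-\kappa(u,\lambda)$ with $\kappa$ completely continuous.

Let $\bV(\alpha)$ be the eigenspace of the Neumann eigenvalue $\alpha$ of $-\Delta$. Let $\bH^n$ be the sum of the spaces $\bV(\alpha)^p$ over the first $n$ eigenvalues, and let $\pi_n$ be the orthogonal projection onto it. The equation $\pi_n\nabla\Phi_\lambda(u)=0$ on $\bH^n$ reads $u=-A\pi_n\kappa(u,\lambda)$. Hence a bounded sequence of its solutions with $n\to\infty$ has a subsequence converging to a solution of \eqref{eq:system}. Likewise, closed bounded sets of solutions of \eqref{eq:system} are compact.

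We regard $M=\Gamma(u_0)$ as an orbit of constant functions. Choose an orthonormal basis of $\bR^p$ with $Af_j=a_jf_j$ and $Bf_j=b_jf_j$. The Hessian $D_\lambda=\nabla^2\Phi_\lambda(u_0)$ acts on $\bV(\alpha)f_j$ as multiplication by
\begin{equation}\label{eq:eigen}
-\frac{a_j\alpha+\lambda b_j}{1+\alpha}.
\end{equation}
Let $\Lambda$ be the set of all numbers $-a_j\alpha/b_j$ with $b_j\ne0$. It has no accumulation points. For $\lambda\notin\Lambda$ we have $\ker D_\lambda=\ker B=T_{u_0}M$.

\begin{Lemma}\label{lem:isolated}
For every compact $P\subset\bR\setminus\Lambda$ there is $r>0$ such that, for $\lambda\in P$, neither $\Phi_\lambda$ nor any $\Phi_{\lambda|\bH^n}$ has a critical point $u$ with $0<\dist(u,M)\le r$.
\end{Lemma}

\begin{proof}
By invariance we may assume that $u_0$ is a point of $M$ nearest to $u$. Then $w=u-u_0$ is orthogonal to $\ker B$, and \eqref{eq:eigen} gives $\|D_\lambda w\|\ge c\|w\|$ with $c=c(P)>0$. It remains to note that $\nabla\Phi_\lambda(u)=D_\lambda w+o(\|w\|)$ uniformly on $P$, and that $\pi_nD_\lambda w=D_\lambda w$ if $u\in\bH^n$.
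\end{proof}

For $\lambda\in\Lambda$ let $\bV^\pm(\lambda)$ be the sum of those $\bV(\alpha)f_j$ for which $a_j\alpha+\lambda b_j=0$ and $\pm b_j>0$. Let $\bE_\lambda$ be the negative space of $D_\lambda$ on $\bH^n$. If $[\lambda-\varepsilon,\lambda+\varepsilon]\cap\Lambda=\{\lambda\}$ and $n$ is large, then by \eqref{eq:eigen}
\begin{equation}\label{eq:cross}
\bE_{\lambda\pm\varepsilon}=\bE_\lambda\oplus\bV^\pm(\lambda).
\end{equation}

\subsection{Global bifurcation}
Put $\cT=M\times\bR$ and let $\cN$ be the set of solutions outside $\cT$. For $\lambda_0\in\Lambda$ let $\cC(\lambda_0)$ be the union of $M\times\{\lambda_0\}$ and of the components of $cl(\cN)$ which meet it. There are finitely many such components, they are translates of each other, and there is at most one if $\Gamma$ is connected. By invariance and Lemma \ref{lem:isolated},
\[
\cC(\lambda_0)\cap\cT=M\times\Lambda_0\qquad\text{for some }\Lambda_0\subset\Lambda.
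\]
A \emph{global bifurcation} occurs at $\lambda_0$ if $\cC(\lambda_0)$ is unbounded or $\Lambda_0\ne\{\lambda_0\}$.

A homomorphism $\rho\colon S^1\to SO(N)$ turns a representation $\bE$ of $SO(N)$ into a sum of trivial lines and of planes with positive weights. For $m\geq1$ let $k_m(\bE)$ be the number of these planes whose weight is divisible by $m$, and put
\[
J(\bE)=(-1)^{\dim\bE}(1-k_m(\bE)).
\]
Every rotation whose angles are rational multiples of $\pi$ lies on some circle $\rho(S^1)$. So the union of these circles is dense in $SO(N)$.

\begin{Lemma}\label{lem:sum}
If $\cC(\lambda_0)$ is bounded, then there is $n$ such that, for all $\rho$ and $m$,
\begin{equation}\label{eq:sum}
\sum_{\lambda\in\Lambda_0}\Big(J(\bE_\lambda\oplus\bV^+(\lambda))-J(\bE_\lambda\oplus\bV^-(\lambda))\Big)=0.
\end{equation}
\end{Lemma}

\begin{proof}
The closed set $\Sigma=cl(\cN)\cup(M\times\{\lambda_0\})$ is locally compact, and $\cC(\lambda_0)$ is a finite union of its compact components. A compact component of a locally compact metric space has arbitrarily small compact open neighbourhoods. So $\cC(\lambda_0)$ lies in a compact, relatively open $\cK\subset\Sigma$ with $\cK\cap\cT=M\times\Lambda_0$. Replacing $\cK$ by the union of its translates, we make it invariant.

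Let $I$ be a union of disjoint intervals $[\lambda-\varepsilon,\lambda+\varepsilon]$, $\lambda\in\Lambda_0$, containing no other points of $\Lambda$, and let $I'=cl(\bR\setminus I)$. Choose $r>0$ as in Lemma \ref{lem:isolated} for $P=\partial I$, and so small that
\[
\dist\big(\cK\cup(M\times I),\Sigma\setminus\cK\big)>r,\qquad\dist(\cK,M\times I')>2r.
\]
Let $\cO$ be the open $r$-neighbourhood of $\cK$ in $\bH\times\bR$, and let $T$ be that of $M$ in $\bH$. Then there are no solutions on the boundary of $\cO$ over $I'$, and none on the boundary of $\cO\cup(T\times\bR)$ over $I$. Moreover $\cO_\lambda\cap T=\emptyset$ for $\lambda\in\partial I$. By compactness we can fix $n$ so large that $\pi_n\nabla\Phi_\lambda$ has no zeros in $\bH^n$ on these two boundaries, and that \eqref{eq:cross} holds on $\Lambda_0$.

Given $\rho$ and $m$, let $G=\Gamma\times S^1$ act on the space $\bV$ of $\bZ_m$-fixed vectors in $\bH^n$, and put $\phi_\lambda=\Phi_{\lambda|\bV}$. By equivariance $\nabla\phi_\lambda=\pi_n\nabla\Phi_\lambda$ on $\bV$. For $\lambda\in\partial I$ the only critical orbit in $T\cap\bV$ is $M$. It is non-degenerate, with isotropy group $S^1$ and negative space $\bE_\lambda^{\bZ_m}$. Since $\dim\bE_\lambda^{\bZ_m}$ and $\dim\bE_\lambda$ have the same parity, \eqref{eq:circle} gives $i^G(\phi_\lambda,T\cap\bV)=J(\bE_\lambda)$.

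The integer $e(\lambda)=i^G(\phi_\lambda,\cO_\lambda\cap\bV)$ is constant on each component of $I'$ and vanishes on the two unbounded ones. By homotopy invariance and additivity, $e(\lambda)+J(\bE_\lambda)$ takes equal values at the two ends of each interval of $I$. Summing over these intervals and using \eqref{eq:cross}, we get \eqref{eq:sum}.
\end{proof}

\begin{Theorem}\label{thm:glob}
Assume \textup{(h1)--(h4)} and let $\lambda_0\in\Lambda$. Suppose that the $SO(N)$-representations $\bV^+(\lambda_0)\oplus\bR^{2k}$ and $\bV^-(\lambda_0)\oplus\bR^{2l}$ are inequivalent for all $k,l\ge0$. Then a global bifurcation occurs at $\lambda_0$.
\end{Theorem}

\begin{proof}
Otherwise \eqref{eq:sum} holds with $\Lambda_0=\{\lambda_0\}$. Write $\bV^\pm=\bV^\pm(\lambda_0)$ and fix $\rho$. For large $m$ the numbers $k_m$ vanish, so $\dim\bV^+-\dim\bV^-$ is even. Then \eqref{eq:sum} says that $k_m(\bV^+)=k_m(\bV^-)$ for all $m$. By downward induction, each positive weight has the same multiplicity in $\bV^+$ and $\bV^-$. The difference of their characters thus equals the even constant $\dim\bV^+-\dim\bV^-$ on $\rho(S^1)$, and by density on all of $SO(N)$. Characters determine representations, so this contradicts the assumption.
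\end{proof}

For $\lambda_0\ne0$ the spaces $\bV^\pm(\lambda_0)$ are, up to order, the spaces $\bV_1(\lambda_0)$ and $\bV_2(\lambda_0)$ of \cite{GS}, and we recover Theorem 4.9 of that paper. For $\lambda_0=0$ they are trivial representations whose dimensions are the positive and negative Morse indices of $B$, and we recover Theorem 4.10.

\subsection{Unbounded continua}
The identity \eqref{eq:sum} cannot hold if its terms have one sign and do not all vanish.

\begin{Theorem}\label{thm:unbounded}
Assume \textup{(h1)--(h4)}. Let $B$ be positive semidefinite, and let every non-zero eigenvalue of $B_1$ and of $B_2$ have even multiplicity. If $\lambda_0\in\Lambda$ and $SO(N)$ acts non-trivially on $\bV^+(\lambda_0)$, then $\cC(\lambda_0)$ is unbounded.
\end{Theorem}

\begin{proof}
Suppose that it is bounded. All the spaces $\bV^-(\lambda)$ are zero. The vectors $f_j$ with $b_j\ne0$ come in pairs with equal $(a_j,b_j)$. Hence each $\bV^+(\lambda)$ has even dimension, and by \eqref{eq:eigen} the parity of $\dim\bE_\lambda$ does not depend on $\lambda$. For $m=1$ the identity \eqref{eq:sum} becomes
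\[
\sum_{\lambda\in\Lambda_0}k_1(\bV^+(\lambda))=0.
\]
By density some circle $\rho(S^1)$ acts non-trivially on $\bV^+(\lambda_0)$. For this $\rho$ the sum is positive, a contradiction.
\end{proof}

In \cite[Theorem 4.17]{GS} one has $B_1=\diag(0,\dots,0,1,\dots,1)$, of even rank $q$, and $B_2=Id$, with $p_2$ even. Let $\bV(\alpha)$ be a non-trivial representation. Then $\bV^+(\alpha)=\bV(\alpha)^q$ and $\bV^+(-\alpha)=\bV(\alpha)^{p_2}$. So $\cC(\alpha)$ is unbounded if $q>0$, and $\cC(-\alpha)$ is unbounded if $p_2>0$, which is the assertion of that theorem.

\end{document}
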